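# An Optimal Text Index for One Error, and Substring Concatenation in Constant Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a text of length $n$ over an arbitrary integer alphabet can be indexed in $O(n)$ words so that all $occ$ substrings within edit distance one of a length-$m$ pattern are reported in $O(m+occ)$ worst-case time. These are the bounds of the suffix tree for exact matching. Previously, even for one mismatch, this query time required $O(n\log^\varepsilon n)$ words, and the best linear-space index had an additive $\log n\log\log n$ term. We also answer substring concatenation queries in $O(1)$ time using $O(n)$ words, which settles a question of Bille et al. The index extends the size-constrained technique of Bille, Nekrich and Pissis.

## 1. Introduction

### 1.1 Indexing with one error

The problem is to preprocess a text $T$ of length $n$ so that, given a pattern $P$ of length $m$, we can report all substrings of $T$ that differ from $P$ by at most one substitution, insertion or deletion. It goes back to Amir et al. [2]. The main worst-case bounds for arbitrary alphabets are as follows.

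| Reference | Space in words | Query time |
|---|---|---|
| Buchsbaum, Goodrich, Westbrook 2000 [12] | $O(n\log n)$ | $O(m\log\log n+occ)$ |
| Cole, Gottlieb, Lewenstein 2004 [15] | $O(n\log n)$ | $O(m+\log n\log\log n+occ)$ |
| Belazzougui 2015 [4] | $O(n\log^\varepsilon n)$ | $O(m+occ)$ |
| Kociumaka, Radoszewski 2026 [24] (substitutions only) | $O(n)$ | $O(m+\log n\log\log n+occ)$ |
| **This paper** | $O(n)$ | $O(m+occ)$ |

For constant alphabets, $O(m+occ)$ time is possible with $O(n\log^\varepsilon n)$ bits [4], but that query time hides a factor linear in the alphabet size $\sigma$. The recent linear-space index of Bibbens, Borevitz and McCauley [9] targets larger numbers of mismatches and does not improve the table. To our knowledge, it was open whether linear space and $O(m+occ)$ time can be achieved together for general alphabets.

**Theorem 1.** For every text of length $n$ over an integer alphabet there is an index of $O(n)$ words with the following property. Given a pattern $P$ of length $m$, it reports all $occ$ pairs $(p,\ell)$ such that $T[p..p+\ell)$ is within edit distance one of $P$, each once, in $O(m+occ)$ time. The same holds for Hamming distance.

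Both bounds are optimal for $\sigma=n^{\Theta(1)}$. The answers determine the text, which takes $\Omega(n)$ words, and the pattern and output occupy $\Theta(m+occ)$ words.

### 1.2 Substring concatenation

A *substring concatenation query* gives two substrings $U,V$ of $T$ by their positions. It asks for an occurrence of $UV$ in $T$, if there is one. The previous bounds are:

- $O(n\sqrt{\log n})$ words and $O(\log\log n)$ time, by Amir et al. [3];
- $O(n\log n)$ words and $O(1)$ time, by Gawrychowski, Lewenstein and Nicholson [19];
- $O(n\log^\varepsilon n)$ words and $O(1)$ time, or $O(n)$ words and $O(\log\log n)$ time, by Bille et al. [10].

Bille et al. left open whether linear space and constant time are possible together. Ganardi and Gawrychowski [18] obtained constant amortized time for large offline batches.

**Theorem 2.** Substring concatenation queries can be answered in $O(1)$ time using $O(n)$ words.

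In both theorems, queries are deterministic and always correct, and the space and query bounds are worst-case. Construction takes $n\log^{O(1)}n$ expected time.

### 1.3 The idea

Bille, Nekrich and Pissis [11] showed that the predecessor barrier for weighted ancestors disappears when weights are bounded by subtree sizes. The universe searched on a heavy path can then be written in unary and charged to the nodes below it. Each node pays $O(\log n)$ bits in total. A two-level decomposition with table lookup at the bottom finishes their construction.

A one-error query performs one search for each possible error position. These searches are over the universe $[0,n)$, so they are not size-constrained. We make them so by embedding each searched set into a list stored at a nearby ancestor in the suffix trie. That list is no longer than the ancestor's number of leaves. The sparsity of the embedded set is therefore bounded by a drop in the logarithm of subtree size, and these drops sum to at most $\log n$ along any root-to-leaf path. The search in the ancestor's list is slow, but a whole block of error positions shares it. Two levels of blocks and a lookup table give constant time per position.

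Several ingredients are known. The lists $G_1$ of Section 5 come from [15]. Storing such lists in $O(n\log n)$ bits is due to [13, 24], and skipping a forbidden letter by rank and select is from [24]. Lemma 3 is the weak prefix search technique of [1, 6], applied to one-error indexing in [4]. Lemma 4(b) follows the approach of [20], and Lemma 7 is a form of partial rank [8]. The new parts are the embedding with its shared searches (Sections 5.2–5.4) and the reduction in Section 4.

## 2. Preliminaries

We use a word RAM with $\Theta(\log n)$-bit words. Letters are $O(\log n)$-bit integers, logarithms are binary, and $n$ exceeds a suitable constant.

The text $T[0..n)$ ends with a unique smallest letter $\#$, which appears in no query and no reported substring. We read $T$ cyclically, taking positions modulo $n$. The $n$ infinite suffixes are distinct and have the usual order, and occurrences of $\#$-free strings are unchanged. Let $SA$ and $ISA$ be the suffix array and its inverse.

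For a string $Z$, let $Occ(Z)\subseteq[0,n)$ be its set of occurrences and let $f(Z)=|Occ(Z)|$. If $Z$ occurs, the $ISA$ values of its occurrences form an interval $I(Z)=[lo(Z),hi(Z))$. The pair $(|Z|,lo(Z))$ is the *name* of $Z$. A *fragment* is a string given by its length and one occurrence.

The *heavy letter* of an occurring string $Z$ is the smallest letter $c$ maximizing $f(Zc)$. A position $p$ is *light at depth $d$* if $T[p+d]$ is not the heavy letter of $T[p..p+d)$. In that case

$$f(T[p..p+d+1))\le \tfrac12 f(T[p..p+d)). \tag{1}$$

So every position is light at no more than $\log n$ depths.

Let $e_r(Z)$ be the number of length-$r$ strings $F$ such that $ZF$ occurs. Sum $e_r(Z)-1$ over the occurring strings $Z$ of length $jr$. The result is the number of distinct substrings of length $(j+1)r$ minus the number of length $jr$. These differences telescope to at most $n-1$. Hence, for every $r\ge1$,

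$$\sum_{Z:\ r\text{ divides }|Z|,\ e_r(Z)\ge2} e_r(Z)\le 2n. \tag{2}$$

We use the following known tools.

**(T1) Suffix trees.** In $O(n)$ words we can compute, in $O(1)$ time, the longest common prefix of two fragments and the suffix-tree locus of a fragment [19, 7]. The locus of $Z$ gives $I(Z)$ and the heavy letter of $Z$.

**(T2) Bit vectors.** A bit vector of length $b$ supports rank and select in $O(1)$ time using $O(b)$ bits, given shared tables of $o(n)$ bits [14]. A nondecreasing sequence of $k\ge1$ integers in $[0,M]$ can be stored in $O(k\log(2+M/k))$ bits with $O(1)$ access time (Elias–Fano coding [16]).

**(T3) Hashing.** For $k\le n^{O(1)}$ keys of $O(\log n)$ bits, each of the following has $O(1)$ query time:

- a dictionary of $O(k)$ words [17];
- a minimal perfect hash function of $O(k+\log n)$ bits [21];
- a *monotone* minimal perfect hash function, mapping each key to its rank, of $O(k\log\log n+\log n)$ bits [5].

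The two hash functions return arbitrary values on non-keys.

**(T4) Y-fast tries.** A set of $k\ge1$ integers of $u\ge2$ bits can be stored in $O(ku)$ bits so that the rank of any $u$-bit integer is found in $O(\log u)$ time [26].

**(T5) Synchronizing sets [23].** For $\tau\le n/2$ one can construct in $O(n)$ time a set $Q\subseteq[0,n-2\tau]$ of size $O(n/\tau)$ with two properties.

- For $0\le i\le n-2\tau$, whether $i\in Q$ depends only on $T[i..i+2\tau)$.
- For $0\le i\le n-3\tau+1$, the set $Q\cap[i,i+\tau)$ is empty if and only if $T[i..i+3\tau-1)$ has a period at most $\tau/3$.

**Records.** We will have too many small structures to afford a pointer to each. A *record* is a bit string stored under an $O(\log n)$-bit key. We build one minimal perfect hash function for all keys, concatenate the records in hash order, and mark their boundaries in a bit vector. A record of $b$ bits then costs $O(b+1)$ bits and is located in $O(1)$ time. Keys include a tag identifying the structure they belong to.

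Looking up an absent key returns an arbitrary record. This happens only in constant-time procedures that produce candidates, and we verify every candidate. If such a procedure attempts an invalid operation, it produces no candidate.

## 3. Searching with few bits

A *chain* in a rooted forest is a maximal downward path in which every node except the last has exactly one child. The chains partition the nodes. Each ends at a leaf or a branching node, so a forest with $k$ leaves has at most $2k$ chains.

**Lemma 3.** Consider a forest with $k$ leaves and height at most $h$, where $2\le h=O(\log n)$, whose nodes have distinct $O(\log n)$-bit identifiers. With records of $O(k\sqrt h\log h)$ bits in total, we can find the top of the chain containing a node $\alpha$ in $O(1)$ time. The query needs the depth of $\alpha$ and constant-time access to the identifier of its ancestor at any given depth.

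*Proof.* Let $g=\lceil\sqrt h\rceil$. In each chain, mark the first $g$ nodes and all nodes whose depth is divisible by $g$. This marks $O(k\sqrt h)$ nodes. Each marked node has a record with the top and bottom depths of its chain.

Let $\alpha$ have depth $d$. Its ancestor $\alpha'$ at depth $g\lfloor d/g\rfloor$ is marked. If the chain of $\alpha'$ reaches depth $d$, it contains $\alpha$. Otherwise the chain of $\alpha$ starts strictly below $\alpha'$, so $\alpha$ is among its first $g$ nodes and is itself marked. ∎

For a nonempty set $S\subseteq[0,N)$, let $rank_S(x)=|S\cap[0,x)|$, and let $S[j]$ be the element of rank $j$. Define the *sparsity* of $S$ as

$$u(S)=2+\lfloor\log(N/|S|)\rfloor .$$

Neither structure in the next lemma stores $S$ itself.

**Lemma 4.** Let $N\le n$ and $u=u(S)$, and assume queries know $N$ and $|S|$.

**(a)** With $O(|S|)$ bits we can compute $rank_S(x)$ in $O(\log u)$ time, given a constant-time test for "$S[j]<x$".

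**(b)** With $O(|S|u^{2/3})$ bits we can, given $0\le x\le y<N$, compute $O(1)$ candidate indices in $O(1)$ time. If $S\cap[x,y]\ne\emptyset$, some candidate $j$ satisfies $S[j]\in[x,y]$.

*Proof.* Cut the universe into buckets of length $2^u$. There are at most $|S|$ buckets. Write the number of elements in each bucket in unary. This bit vector has $O(|S|)$ bits and gives the rank of every bucket boundary in $O(1)$ time.

(a) In each bucket with at least $u$ elements, put the low $u$ bits of every $u$-th element in a y-fast trie, stored as a record. This takes $O(|S|)$ bits in total. The trie, or the bucket's count if it is below $u$, leaves $O(u)$ possible values for $rank_S(x)$. Binary search with the test determines the value.

(b) Suppose $x$ and $y$ lie in different buckets, and let $z$ be the start of the bucket of $y$. Since $x<z\le y$, the candidates $rank_S(z)-1$ and $rank_S(z)$ suffice.

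For the other case, form the binary trie of the low $u$ bits of the elements in each nonempty bucket. All nodes on a chain have the same elements below them. Let these elements have ranks $[j_0,j_2)$. If the chain ends at a branching node, let $j_1$ be the first rank in that node's right subtree. Otherwise let $j_1=j_0$.

Let $\alpha$ be the longest common prefix of $x$ and $y$ within their bucket, and assume $S\cap[x,y]\neq\emptyset$. Then $\alpha$ is a trie node. We claim that one of the values $j_0,\ j_1-1,\ j_1,\ j_2-1$ of its chain is a correct candidate.

If $x=y$, then $\alpha$ is a leaf and $j_0$ is correct. Otherwise $x$ lies in the left half of the range of $\alpha$, and $y$ in the right half. So $[x,y]$ contains the largest element of $S$ in the left half or the smallest in the right half. If $\alpha$ branches, these have ranks $j_1-1$ and $j_1$. If it does not, the one that exists has rank $j_2-1$ or $j_0$. This proves the claim.

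It remains to retrieve $(j_0,j_1,j_2)$. Lemma 3 finds the top of any chain using $O(|S|\sqrt u\log u)=O(|S|u^{2/3})$ bits. We key each chain's record by its top.

Call a node, and its chain, *large* if it has at least $u^2$ elements below it, and *small* otherwise. There are at most $(u+1)|S|/u^2$ large nodes. A large chain stores its triple relative to the rank of the bucket's start. This takes $O(u)$ bits per large chain and $O(|S|)$ bits in total.

For a small chain, let $\beta$ be the highest small ancestor of its top, possibly the top itself. The chain stores the depth of $\beta$ and its own triple relative to the first rank below $\beta$. This takes $O(\log u)$ bits. If $\beta$ is a root, that first rank is the rank of the bucket's start. Otherwise the parent of $\beta$ is large, so it has more elements than $\beta$ and must branch. The first rank below $\beta$ is then $j_0$ or $j_1$ of the parent's chain, according to whether $\beta$ is a left or right child. One more use of Lemma 3 retrieves it. ∎

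## 4. Substring concatenation

Let $\tau=\lceil\log n\rceil$ and $K=3\tau-1$, and let $Q$ be the set from (T5).

Call a string *described* if it is given as a concatenation of $O(1)$ fragments. With $O(n)$ words, we can compute substrings, longest common prefixes and Karp–Rabin fingerprints [22] of described strings in $O(1)$ time. In particular, we can verify a proposed occurrence. To *locate* a string is to return an occurrence or report that none exists.

**Lemma 5 (short extensions).** With $O(n)$ words, given a fragment $U$ and a described string $V$ with $|V|\le K$, we can locate $UV$ and $VU$ in $O(1)$ time.

*Proof.* We treat $UV$. A second copy on the reversed text treats $VU$.

For each occurring $Z$ with length divisible by $K$ and $e_K(Z)\ge2$, take the trie of the length-$K$ strings $F$ such that $ZF$ occurs. By (2), this forest has at most $2n$ leaves. Identify node $E$ of the trie of $Z$ by $(|Z|,|E|,\varphi(ZE))$, where $\varphi$ is a Karp–Rabin fingerprint with $O(\log n)$ bits. During construction we redraw $\varphi$ until these $O(nK)$ identifiers are distinct, which takes $O(1)$ expected trials.

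Apply Lemma 3 to the forest. For each chain, also store an occurrence of the string $ZE$ at its bottom node. The total is $O(n\log n)$ bits.

Now take a fragment $Z$ with length divisible by $K$ and a described string $E$ with $|E|\le K$. Suppose $ZE$ occurs. If $e_K(Z)=1$, the given occurrence of $Z$ is an occurrence of $ZE$. Otherwise the position stored for the chain of $E$ is one. Verifying these two candidates therefore locates $ZE$.

To locate $UV$, start from the longest prefix of $U$ whose length is divisible by $K$. Fewer than $2K$ letters remain, so two such steps suffice. ∎

**Lemma 6 (synchronized queries).** With $O(n)$ words, given fragments $U,V$ with $Occ(UV)\subseteq Q$, we can locate $UV$ in $O(1)$ time.

*Proof.* For each string $Z$ and non-heavy letter $c$ such that $Zc$ occurs at a position of $Q$, store

$$S(Z,c)=\{ISA[q+|Z|] : q\in Q\cap Occ(Zc)\}$$

as a sorted array, together with the structure of Lemma 4(b). A dictionary finds this set from $c$ and the name of $Z$. By (1), the sets have total size at most $|Q|\log n=O(n)$. Each suffix-tree node also stores the leaf reached from it by following heavy letters.

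Let $p$ be that leaf for the locus of $U$. Let $\lambda$ be the length of the longest common prefix of $V$ and the suffix at $p+|U|$. If $\lambda=|V|$, return $p$.

Otherwise $Z=U\,V[0..\lambda)$ occurs at $p$, and $c=V[\lambda]$ is not its heavy letter. Since $Occ(UV)\subseteq Q$, the occurrences of $UV$ are exactly the positions $SA[z]-|Z|$ with

$$z\in S(Z,c)\cap I(V[\lambda..|V|)).$$

Lemma 4(b) and the sorted array find such a $z$ if one exists. ∎

**Proof of Theorem 2.** Call a length-$K$ string *periodic* if it has a period at most $\tau/3$. For each position $q$, store the first element of $Q$ at or after $q$, and the smallest period $\rho(q)$ of $T[q..q+K)$. If this window is periodic, also store the largest $ext(q)$ such that $T[q-ext(q)..q+K)$ has period $\rho(q)$. Otherwise set $ext(q)=-1$. Each suffix-tree node stores a leaf below it that maximizes $ext$.

Let $W=UV$. If $|W|\le K$, use Lemma 5 with an empty first fragment. Otherwise locate $W[0..K)$ in the same way, say at $p$. Whenever a substring of $W$ turns out not to occur, we answer that $W$ does not occur.

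*Case 1: $W[0..K)$ is not periodic.* By (T5), there is $a<\tau$ with $p+a\in Q$. Since $a+2\tau\le K$, every occurrence of $W[a..|W|)$ starts with $T[p+a..p+a+2\tau)$ and therefore lies in $Q$. Locate $W[a..|W|)$ by Lemma 6, and prepend $W[0..a)$ by Lemma 5.

*Case 2: $W[0..K)$ is periodic, with smallest period $\rho=\rho(p)$.* By comparing $W$ with $W[\rho..|W|)$, find the longest prefix of $W$ with period $\rho$. Write its length as $a+K$, and let $Y=W[a..|W|)$.

We first locate $Y$. If $|Y|=K$, use Lemma 5. Otherwise $Y[K]\ne Y[K-\rho]$. Then $Y[1..K+1)$ is not periodic, because a period $\rho'\le\tau/3$ would give

$$Y[K]=Y[K-\rho']=Y[K-\rho'-\rho]=Y[K-\rho].$$

So we can locate $Y[1..|Y|)$ as in Case 1 and prepend one letter by Lemma 5.

Next, $\rho$ is the smallest period of $Y[0..K)$. Otherwise the Fine–Wilf periodicity lemma would give this window a period properly dividing $\rho$. That would also be a period of $W[0..a+K)$, contradicting the minimality of $\rho$.

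It follows that an occurrence $q$ of $Y$ extends to an occurrence of $W$ at $q-a$ exactly when $ext(q)\ge a$. It suffices to test the leaf stored at the locus of $Y$.

All steps take $O(1)$ time, and the space is $O(n)$ words. ∎

## 5. The one-error index

Set

$$s=\lceil\log\log\log n\rceil,\qquad R=s\lceil\log\log n\rceil .$$

We use three gap lengths $r\in\{1,s,R\}$. Each divides the next.

### 5.1 Gap lists

Let $Z$ be an occurring string whose length is divisible by $r$. The *gap list* $G_r(Z)$ consists of the positions $p\in Occ(Z)$ that are light at some depth in $[|Z|,|Z|+r)$. It is sorted by the *sort value* $ISA[p+|Z|+r]$, that is, by the text after a gap of $r$ letters.

The *filling* of an entry $p$ is the content of the gap, $F=T[p+|Z|..p+|Z|+r)$. The *cost* of the entry is

$$\kappa=\log\frac{f(Z)}{f(ZF)} .$$

We use three facts.

**Budget.** Every cost is at least 1, by (1). For fixed $p$ and $r$, the costs of $p$ are distinct terms of a telescoping sum of nonnegative terms whose value is $\log n$. Hence

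$$\text{the total cost of all entries of all lists is at most }3n\log n. \tag{3}$$

We can therefore spend $O(\kappa)$ bits on each entry of cost $\kappa$.

**Closure.** If $F$ is a filling in $G_r(Z)$, then the entries with filling $F$ are all of $Occ(ZF)$, and they appear in suffix-array order.

**Headers.** A nonempty list has $e_r(Z)\ge2$. By (2), there are $O(n)$ nonempty lists and $O(n)$ pairs of a list and one of its fillings. Each gets a header of $O(1)$ words. A dictionary keyed by $r$ and the name of $Z$ gives the list's header, including its length, or reports that the list is empty.

**Lemma 7 (access).** With $O(n\log n)$ bits in total, the $j$-th entry of any gap list can be computed in $O(1)$ time.

*Proof.* Number the fillings of $G_r(Z)$ from 1 in order of nonincreasing $f(ZF)$. The number of $F$ is at most $\lambda_F=\lceil f(Z)/f(ZF)\rceil$.

For each $F$, view the list as cut into chunks of length $\lambda_F$. There are at most $f(ZF)$ chunks. Write in unary how many entries of each chunk have filling $F$. This takes $O(f(ZF))$ bits, which is $O(1)$ per entry with that filling. The header of $F$ stores $\lambda_F$ and $lo(ZF)$.

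Each entry has a record, keyed by the list and its index, containing two numbers. One is the number of its filling $F$. The other counts the earlier entries with filling $F$ in its length-$\lambda_F$ chunk. Both are at most $\lambda_F$, so the record has $O(\kappa)$ bits.

The record and the unary vector give the number $k$ of earlier entries with filling $F$ in the whole list. By closure, the entry is $SA[lo(ZF)+k]$. The space bound follows from (3). ∎

### 5.2 Sections

The *section* $G_r(Z;E)$ consists of the entries $p$ of $G_r(Z)$ such that $E$ occurs at $p+|Z|+r$. These are the entries with sort value in $I(E)$, so they are contiguous in the list. The index of the first one is the section's *start*.

A section is *local* if $r\in\{1,s\}$ and

$$|Z|+r+|E|\le R\,(\lfloor |Z|/R\rfloor+1).$$

**Lemma 8 (local sections).** There are $O(nR^2)$ nonempty local sections. With $O(n\log n)$ bits, given $r$, the name of $Z$, $|E|$ and $I(E)$, we can find the start and size of a local section, or report that it is empty, in $O(1)$ time.

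*Proof.* Let $Z_0$ be the prefix of $Z$ of length $R\lfloor|Z|/R\rfloor$. Any entry of the section also belongs to $G_R(Z_0)$, with some filling $F_0$. The section is determined by $(Z_0,F_0)$, $r$, $|Z|\bmod R$ and $|E|$. This gives the count. Each list entry lies in at most $R$ local sections, so their total size is $O(nR\log n)$.

Order the nonempty local sections by $(r,|Z|,lo(Z),|E|,lo(E))$. Store a monotone minimal perfect hash function on these tuples, and an Elias–Fano sequence of the prefix sums of the section sizes. Together they take $O(nR^2\log\log n)=o(n\log n)$ bits. Each list's header stores the prefix sum $B$ preceding its first local section.

For each admissible length $e=0,1,\ldots$, the sections with $|E|=e$ partition the list in order. So if the prefix sum preceding $G_r(Z;E)$ is $A$, its start is

$$A-B-|E|\cdot|G_r(Z)|.$$

Its size is the difference of two consecutive prefix sums.

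Finally, use Lemma 7 to check that the computed start is a valid index whose entry has sort value in $I(E)$. This check succeeds exactly when the section is nonempty. ∎

### 5.3 Size-constrained universes

Let $(r,r')$ be one of $(s,R)$, $(1,R)$ and $(1,s)$. Given $Z$, let $Z'$ be its prefix of length $r'\lfloor|Z|/r'\rfloor$. A nonempty section $G_r(Z;E)$ is an *$(r,r')$-section* if

$$|Z|+r+|E|=|Z'|+r'.$$

Its *parent* is the list $G_{r'}(Z')$. Every $(r,r')$-section is local.

**Lemma 9 (embedding).**

1. An $(r,r')$-section is a subsequence of its parent. We identify it with the set $S\subseteq[0,|G_{r'}(Z')|)$ of its indices there.
2. Whether a parent entry belongs to $S$ depends only on its filling in the parent.
3. If an entry of $S$ has cost $\kappa$ in the parent, then $u(S)\le3\kappa$.
4. For a fixed parent and fixed $|Z|$, the $(r,r')$-sections are disjoint. So a parent entry belongs to at most $r'/r$ of them.

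*Proof.* An entry of the section is an occurrence of $Z'$. It is light at a depth in $[|Z|,|Z|+r)\subseteq[|Z'|,|Z'|+r')$, so it is in the parent. The section is sorted by suffixes that all begin with $E$. Removing $E$ preserves their order and gives the suffixes by which the parent is sorted. This proves 1.

For a parent entry with filling $F$, the string $Z'F$ determines whether $Z$ and $E$ match and whether the entry is light in the smaller gap. This proves 2. By closure, $|S|\ge f(Z'F)$ for the filling $F$ of any member. The parent has at most $f(Z')$ entries, so $u(S)\le2+\kappa\le3\kappa$. This proves 3.

Finally, an entry and the depth $|Z|$ determine both $Z$ and $E$, and there are $r'/r$ possible depths. This proves 4. ∎

Call an $(r,r')$-section *sparse* if $u(S)>(r')^3$, and *dense* otherwise. Lemma 8 and the parent's header decide which holds in $O(1)$ time.

We store four families of search structures.

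**(A)** For each nonempty list $G_R(Z)$, apply Lemma 4(a) to its set of sort values in $[0,n)$. This takes $O(1)$ bits per entry, and a rank query takes $O(\log\log n)=O(R)$ time.

**(B)** For each dense $(s,R)$-section, apply Lemma 4(a). Each entry of a list $G_s$ lies in exactly one $(s,R)$-section, so this takes $O(1)$ bits per entry. A rank query takes $O(\log R^3)=O(s)$ time.

**(C)** For each sparse $(1,r')$-section, where $r'\in\{s,R\}$, apply Lemma 4(b). A member with cost $\kappa$ in the parent pays $O(u^{2/3})$ bits, and

$$u^{2/3}=\frac{u}{u^{1/3}}<\frac{3\kappa}{r'} .$$

A parent entry lies in at most $r'$ such sections, so it pays $O(\kappa)$ bits in total.

**(D)** For the dense $(1,s)$-sections, use the next lemma.

**Lemma 10.** With $O(n\log n)$ bits in total, $rank_S(x)$ can be computed in $O(1)$ time for every dense $(1,s)$-section $S$.

*Proof.* Fix a parent $G_s(Z')$ with $N$ entries. A dense section has at least $N/2^{s^3}$ elements. So there are at most $2^{s^3}$ dense sections at each of the $s$ depths.

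The *type* of an entry is the set of dense $(1,s)$-sections containing it. The number of types is at most

$$t=(2^{s^3}+1)^s=2^{O(s^4)}=(\log n)^{o(1)}.$$

Number the types present in the list from 1 in order of nonincreasing frequency. By Lemma 9(2), entries with the same filling $F$ have the same type, so that type has frequency at least $f(Z'F)$. An entry of cost $\kappa$ therefore has type number at most $\min(2^\kappa,t)$. The Elias gamma code of this number has $O(\min(\kappa,s^4))$ bits.

Cut the list into chunks of $q=\lceil\sqrt{\log n}\rceil$ entries, and store the concatenated codes of each chunk as a record. Each record has $O(qs^4)=o(\log n)$ bits. By (3), these records take $O(n\log n)$ bits over all parents.

Each dense section $S$ stores two items.

- A $t$-bit mask of the types that contain $S$. By Lemma 8, all masks take $O(nR^2t)=o(n\log n)$ bits.
- If $N\ge q$, the values $rank_S(q),rank_S(2q),\ldots$ in Elias–Fano form, using $O((N/q)\log q)$ bits. Over the at most $s2^{s^3}$ dense sections of this parent, that is $o(N)$ bits.

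A single global table takes a chunk code, a mask and a number $j\le q$. It returns how many of the chunk's first $j$ entries have a type in the mask. Its index has $o(\log n)$ bits, so its size is $n^{o(1)}$. A rank query adds one stored value and one table entry. ∎

By (3), the families (A)–(D) take $O(n\log n)$ bits altogether.

### 5.4 Searching all error positions

**Lemma 11.** Let $X$ and $Y$ be $\#$-free strings of length $\ell$, and put $U_i=X[0..i)$ and $V_i=Y[i+1..\ell)$. Call $i\in[0,\ell)$ *live* if both $U_i$ and $V_i$ occur in $T$. In $O(\ell)$ total time we can find, for every live $i$, the index of one entry of $G_1(U_i;V_i)$, or determine that this section is empty.

*Proof.* Keep a dictionary with one occurrence of each letter of $T$. Extending letter by letter with Lemma 5, locate the longest occurring prefix of $X$ and the longest occurring suffix of $Y$. This identifies the live indices. Every string used below for a live $i$ is a prefix of $U_i$ or a substring of $V_i$. So (T1) gives its name and interval in $O(1)$ time.

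For a live $i$ and $r\in\{1,s,R\}$, let $a_r=r\lfloor i/r\rfloor$ and $b_r=a_r+r$. We call $[a_r,b_r)$ the *$r$-block* of $i$.

If $b_R>\ell$, then $G_1(U_i;V_i)$ is local, and Lemma 8 handles it in $O(1)$ time. Assume from now on that $b_R\le\ell$, and define

$$H_r=G_r\big(X[0..a_r);\,Y[b_r..\ell)\big),\qquad S_{r,r'}=G_r\big(X[0..a_r);\,Y[b_r..b_{r'})\big).$$

Our target is $H_1$. Both $H_r$ and $S_{r,r'}$ depend only on the $r$-block of $i$. If $S_{r,r'}$ is nonempty, it is an $(r,r')$-section, and its parent is the list containing $H_{r'}$. Lemma 8 finds its start and size. As sets of text positions,

$$H_r=S_{r,r'}\cap H_{r'}. \tag{4}$$

In particular, $H_1$ is contained in all these sections, and we stop as soon as one of them is empty.

Suppose $H_{r'}$ occupies the indices $[x,y)$ of its list, and write $S=S_{r,r'}$. By (4) and Lemma 9(1), the section $H_r$ occupies the indices

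$$[\,start(S)+rank_S(x),\ start(S)+rank_S(y)\,) \tag{5}$$

of its own list.

The test required by Lemma 4(a) is available. Lemma 7 returns the text position $p$ at index $start(S)+j$. Then $S[j]<x$ holds exactly when $ISA[p+b_{r'}]<lo(Y[b_{r'}..\ell))$. The test for $y$ uses $hi$ in place of $lo$.

The search has three steps.

1. **Once per $R$-block containing a live index.** Compute the interval of $H_R$ by two rank queries to (A), at the endpoints of $I(Y[b_R..\ell))$. Lemma 7 supplies the comparison test. This takes $O(R)$ time.

2. **Once per $s$-block containing a live index.** Find $S_{s,R}$. If it is dense, compute the interval of $H_s$ from (B) and (5). This takes $O(s)$ time.

3. **Once per live index.**
   - If $S_{s,R}$ is sparse, then its subset $S_{1,R}$, which has the same parent, is empty or sparse. If it is nonempty, query its structure (C) with the interval of $H_R$.
   - If $S_{s,R}$ is dense, then the interval of $H_s$ is known. If $S_{1,s}$ is sparse, query its structure (C) with that interval. If $S_{1,s}$ is dense, compute $H_1$ from (D) and (5).

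A candidate $j$ returned by (C) for a section $S$ refers to index $start(S)+j$ of $G_1(U_i)$. We verify it by checking that its sort value lies in $I(V_i)$. By (4) and Lemma 4(b), some candidate passes whenever $H_1$ is nonempty. So step 3 takes $O(1)$ time.

All blocks processed lie inside $[0,\ell)$. The total time is therefore $O((\ell/R)R+(\ell/s)s+\ell)=O(\ell)$. ∎

### 5.5 Proof of Theorem 1

For each list $G_1(Z)$, store one more bit vector marking where the filling changes. By (3), these take $O(n\log n)$ bits. Rank and select let us skip a maximal run of equal fillings, in either direction, in $O(1)$ time. The whole index, including the structure of Theorem 2, occupies $O(n)$ words.

If $m\le1$, the output has size $\Omega(n)$ and we scan the text. Otherwise, the strings within edit distance one of $P$ are $P$ itself and the following three families.

- **Substitutions:** $P[0..i)\,c\,P[i+1..m)$, where $0\le i<m$ and $c\ne P[i]$.
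- **Insertions:** $P[0..i)\,c\,P[i..m)$, where $0\le i\le m$, and $c\ne P[i]$ if $i<m$.
- **Deletions:** $P[0..i)\,P[i+1..m)$, where $i=m-1$, or $0\le i<m-1$ and $P[i]\ne P[i+1]$.

The enumeration is complete, because an excluded insertion or deletion at $i$ gives the same string as one at $i+1$. It has no repetitions: the length of a string determines its family, and $i$ is the length of its longest common prefix with $P$.

**Exact matches and deletions.** As in Lemma 11, obtain all occurring prefixes and suffixes of $P$ as fragments in $O(m)$ time. This locates $P$ if it occurs. Locate each deletion string whose two parts occur by Theorem 2. For each located string, (T1) gives its suffix-array interval, and we report the positions in it.

**Substitutions and insertions.** Apply Lemma 11 with $X=Y=P$ for substitutions. Apply it with $X=Pa$ and $Y=aP$ for insertions, where $a\ne\#$ is any letter. For each live $i$, we must report the occurrences of $U_i\,c\,V_i$ over all letters $c$ except $\#$ and at most one *forbidden* letter, namely $P[i]$.

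If the heavy letter $c$ of $U_i$ is allowed, locate $U_i\,c\,V_i$ by two concatenation queries and report its interval.

The occurrences with a non-heavy letter $c$ are exactly the entries of $G_1(U_i;V_i)$. Start at the entry found by Lemma 11 and scan in both directions using Lemma 7. Stop when the list ends or the sort value leaves $I(V_i)$. At an entry with the forbidden filling, skip its whole run. Ignore an entry with filling $\#$, of which the list has at most one. Report every other entry.

Two run skips are never consecutive within one direction of the scan. So the time for index $i$ is $O(1)$ plus the number of entries reported, and the total query time is $O(m+occ)$. For Hamming distance, report only exact matches and substitutions. ∎

### 5.6 Construction time

The gap lists have $O(n\log n)$ entries. We generate them by visiting the light edges above each suffix-tree leaf and then sorting. All sections, tries and records in Sections 3–5 have total explicit size $n\log^{O(1)}n$, and can be generated with polylogarithmic work per item. The windows in Section 4 have length $O(\log n)$, so their periods can be computed directly. Each value $ext(q)$ takes one longest-common-prefix query on the reversed text. The cited structures have near-linear expected construction time. Hence both data structures are built in $n\log^{O(1)}n$ expected time.

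## 6. Consequences and remaining questions

In the first two consequences the alphabet has size $\sigma\ge2$.

**More mismatches.** For constant $k\ge1$, the same $O(n)$-word index reports all occurrences with at most $k$ mismatches in $O(m^k\sigma^{k-1}+occ)$ time. Report the exact matches first. Then enumerate the $O((m\sigma)^{k-1})$ variants of $P$ with at most $k-1$ substitutions. For each variant, run the substitution search and report only at indices after its last changed position (at all indices for $P$ itself). Every inexact occurrence is reported once, from the variant containing all but its last mismatch. For $m=o(\log n\log\log n)$, this improves the linear-space bound $O((m\sigma)^{k-1}\log n\log\log n+m+occ)$ of [13], as listed in [24].

**Wildcards.** A pattern with $g$ wildcards can be matched in $O(m+\sigma^g+occ)$ time using $O(n)$ words. Locate its wildcard-free pieces in $O(m)$ time. Then explore the tree of letter choices, which has $O(\sigma^g)$ nodes, using two concatenation queries per node. Lewenstein, Nekrich and Vitter [25] obtained this bound for $\sigma\ge\log\log n$. For constant alphabets, their index is smaller but has an extra $\sqrt{\log\log\log n}$ factor on $\sigma^g$.

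**Dynamic relative compression.** Bille et al. [10] maintain a string whose optimal cover by substrings of a length-$n$ reference has size $z$. Each access, replacement, insertion or deletion costs $O(\log z/\log\log z)$ time plus $O(1)$ concatenation queries. Theorem 2 therefore gives $O(\log z/\log\log z)$ time in $O(n+z)$ words. Previously one had to add either $\log\log n$ to the time or $n\log^\varepsilon n$ to the space.

We do not achieve linear construction time, which Ganardi and Gawrychowski [18] also sought for substring concatenation. Whether $O(n)$ words and $O(m+occ)$ time are possible for two errors remains open as well.
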